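\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newtheorem{conjecture}{Conjecture}[section]

\title[A density version of the Goresky-Klapper conjecture]{A density version of the generalized Goresky-Klapper conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f(x)=Ax^k$ mod $p$ be a permutation of the least residues mod $p$ with $\gcd(k-1,p-1)\le p^{1-\ve}$. We show that, uniformly in $k$, the graph of $f$ has $O(N^{1-\delta})$ points in any square of side $N$ with $p^{1/2+\ve}\le N\le p^{1-\ve}$. For $p\ge n^{2+\ve}$, at most a proportion $O(n^{-\delta})$ of a residue class mod $n$ is mapped into any one class. For squares at the origin we obtain a saving at all sizes from $p^{o(1)}$ to $p^{1-o(1)}$. This gives an asymptotic formula, uniform in $k$, for the mean of $L(\frac12,\chi^k)\overline{L(\frac12,\chi)}$ over the characters mod $p$.
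\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime and $I=\{1,2,\ldots,p-1\}$. We consider the permutations of $I$ of the form
\[
f(x)=Ax^k \text{ mod } p,\qquad p\nmid A,\quad 1\le k<p-1,\quad \gcd(k,p-1)=1,
\]
and write
\[
d:=\gcd(k-1,p-1).
\]

In their work on $\ell$-sequences, Goresky \& Klapper \cite{GK} conjectured that for $p>13$ only the identity map preserves the even residues. Bourgain, Cochrane, Paulhus and Pinner \cite{BCPP1} settled this for large $p$, and Cochrane and Konyagin \cite{CK} for all $p$. Counting the $x$ whose parity is changed by $f$, which for $k=-1$ is a problem of Lehmer, is the subject of \cite{BCPP2}.

Alsulmi, Cochrane, Mossinghoff, Pigno, Pinner, Richardson and Thompson \cite{PartI} replaced parity by the classes
\[
I_j=\{x\in I \;:\; x\equiv j \text{ mod } n\},\qquad j=0,\ldots,n-1;
\]
see also \cite{PartII}. They call $f$ a Type (iii) map if $f(I_i)\subseteq I_j$ for some $i,j$. They showed that for $p>K(n)$ the only such maps are $\pm x$ and, for odd $n$, $\pm x^{(p+1)/2}$, where one may take $K(n)=9\cdot10^{34}n^{92/3}$. Their computations suggested $K(n)=2n^2$.

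The underlying problem is to estimate $|f(I_i)\cap I_j|$ when $k$ is arbitrary. The trivial bound is $p/n+1$, and by \cite[Theorem 1.1]{PartI}
\begin{equation}\label{old}
|f(I_i)\cap I_j|=\frac{p}{n^2}+O\left((d+p^{89/92})\log^2p\right).
\end{equation}
This improves on the trivial bound only for $n<p^{3/92}$. It comes from estimates for binomial exponential sums, for which see Bourgain \cite{Bourgain}, Cochrane and Pinner \cite{CP}, and Shparlinski and Voloch \cite{SV}. Even square-root cancellation in those sums, which is far beyond what is known for general $k$, would only extend the range to $n<p^{1/2}$. We obtain a power saving in essentially this whole range.

\begin{theorem}\label{main}
For $2\le n<p$ and all $i,j$,
\[
|f(I_i)\cap I_j|\ll \frac pn\left(\Big(\frac{n^2}{p}\Big)^{1/8}+\frac1{n^{1/4}}+\Big(\frac dp\Big)^{1/12}+\frac1{p^{1/368}}\right),
\]
with an absolute implied constant. In particular, if $d\le p^{1-\ve}$ and $p\ge n^{2+\ve}$, then
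\[
|f(I_i)\cap I_j|\ll p/n^{1+\delta},\qquad \delta=\min\{\ve/8,1/184\},
\]
and each $f(I_i)$ meets $\gg n^{\delta}$ residue classes.
\end{theorem}

\noindent
This is a case of Theorem \ref{box} below, which counts the points of $y\equiv Ax^k$ mod $p$ in an arbitrary square. For curves of fixed degree such counts have been much studied; see Cilleruelo and Garaev \cite{CG} for $k=-1$, and \cite{CCGHSZ,KM} for polynomials. The savings there decay with the degree, while here $k$ may be as large as $p-2$.

When $d$ has the same order as $p$, a positive proportion of $I_i$ can land in one class. To describe this case put, as in \cite{PartI},
\[
\mathscr C=\{Ax^{k-1}\text{ mod }p\;:\;x\in I\},\qquad |\mathscr C|=(p-1)/d.
\]
Let $H(C)$ be the least value of $\max\{|r|,|s|\}$ with $C\equiv rs^{-1}$ mod $p$, and let $H$ be the minimum of $H(C)$ on $\mathscr C$.

\begin{theorem}\label{half}
For each $\ve>0$ there is a $c$ such that, if $n\ge c$ and $p\ge cn^2$, then for all $f$ and all $i,j$,
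\[
|f(I_i)\cap I_j|\le\left(\frac{\gcd(2,|\mathscr C|)}{H\,|\mathscr C|}+\ve\right)\frac pn .
\]
This is at most $(\frac12+\ve)p/n$ unless $f(x)=\pm x$ or $\pm x^{(p+1)/2}$ mod $p$.
\end{theorem}

\noindent
Bounded $n$ and the maps $\pm x^{(p+1)/2}$ are covered by \cite[Theorem 1.2, Example 1.1]{PartI}, so one consequence is that $K(n)=O(n^2)$ is admissible.

For squares at the origin we can go far below $\sqrt p$. For $1\le N<p$ let
\[
M(N):=\max_{p\nmid A}\left|\{x\in I\;:\;x\le N,\ f(x)\le N\}\right|,
\]
so that $|f(I_0)\cap I_0|\le M(p/n)$. In the next two theorems we fix $\ve>0$ and $0<\theta<1/2$, allow the implied constants to depend on them, and suppose that
\begin{equation}\label{hyp}
d\le p^{1-\ve},\qquad X:=\exp\left((\log p)^{\theta}\right).
\end{equation}

\begin{theorem}\label{origin}
Assume \eqref{hyp}.

(a) There is a $\delta=\delta(\ve,\theta)>0$ such that $M(N)\ll NW^{-\delta}$ whenever $W\ge X$ and
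\[
W\le N\le \sqrt p/W\qquad\text{or}\qquad W\sqrt p\le N\le p/W.
\]

(b) For all $X\le N\le p/X$ we have $M(N)\ll N(\log p)^{\theta-1}$.
\end{theorem}

Since this covers every size of square, it lets us compute the correlation between the central values of the Dirichlet $L$-functions of a character $\chi$ and of its Galois conjugate $\chi^k$.

\begin{theorem}\label{moment}
Assume \eqref{hyp}. Then, uniformly in $A$ and $k$,
\[
\frac1{p-1}\sum_{\chi \bmod p}\chi(A)L(\tfrac12,\chi^k)\overline{L(\tfrac12,\chi)}
=\sum_{\substack{1\le x\le X\\ f(x)\le X}}\frac1{\sqrt{xf(x)}}+O\left((\log p)^{2\theta-1}\right).
\]
\end{theorem}

\noindent
The main term is at most $1+(\log p)^\theta$, and it is at least $1$ when $A=1$. The mean of $|L(\frac12,\chi)|^2$ is asymptotic to $\log p$, so the two values are asymptotically uncorrelated.

These means were introduced by Fouvry, Kowalski and Michel \cite{FKM}; see also \cite{BV,FKMS}. They evaluated the mean of $L(\frac12,\chi^a)L(\frac12,\chi^b)$ with error $O(p^{-c/(|a|+|b|)})$. For fixed exponents their error is smaller than ours, but it gives no saving once $|a|+|b|$ is as large as $\log p$. A typical $k$ can be written as $-a/b$ mod $(p-1)$ only with $|a|+|b|\ge p^{1/2-o(1)}$. Theorem \ref{moment} applies to all but at most $p^{2\ve}$ of the $k$ prime to $p-1$.

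The proof of Theorem \ref{main} rests on the following observation. An interval of length $N$ contains about $N^2$ three-term progressions, and up to dilation mod $p$ these have only $p$ shapes. If $N$ is well above $\sqrt p$, each shape occurs many times. Since $f$ takes dilates to dilates, a square with many points gives a three-dimensional lattice with too many points in a cube, for each of many shapes. This forces a linear relation with small coefficients among three $k$th powers, and any power saving for binomial sums shows that such relations are rare.

Several of the supporting devices are standard. The averaging that finds the progressions follows Varnavides \cite{Varnavides}, and dividing a progression by its difference is familiar from Burgess \cite{Burgess}. Successive minima are used for points in boxes in \cite{CCGHSZ,KM}. Multiplying small solutions together is used for subgroups in \cite{BKS}, and splitting off a prime factor before applying Cauchy-Schwarz goes back to Daboussi and K\'atai \cite{Katai}.

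Sections \ref{secbox} and \ref{secorigin} contain the main estimates. Theorems \ref{main}, \ref{half} and \ref{origin} are deduced in Section \ref{secproofs}, and Theorem \ref{moment} in Section \ref{secmoment}.

\section{Examples and Conjectures}

Terms in $1/n$ and $d/p$ must appear in Theorem \ref{main}, although the exponents have not been optimized. Indeed, for every $i$ some class receives at least $|I_i|/n$ elements of $f(I_i)$. Also $f(x)=x^k$ has $d$ fixed points, so $|f(I_i)\cap I_i|\ge d/n$ for some $i$. The map $f(x)=2x$ sends each class into two classes, so the constant $\frac12$ in Theorem \ref{half} is sharp.

The main term in Theorem \ref{moment} records coincidences among small integers. For instance, if $A=1$ and $2^k\equiv3$ mod $p$, it contains the terms $6^{-m/2}$ with $3^m\le X$. For small rational exponents it reduces to the main term of \cite[Theorem 1.1]{FKM}.

\begin{example}\label{ex}
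Suppose that $A=1$ and $sk\equiv r$ mod $(p-1)$, where $s>0$, $r\neq s$, $\gcd(r,s)=\gcd(rs,p-1)=1$ and $|r|+s\le(\log p)^{1-\theta}$. Then $d\le |r|+s$, and the main term in Theorem \ref{moment} is $1$ if $r<0$, and $\zeta(\frac{r+s}2)+O(X^{-1/3})$ if $r>0$.
\end{example}

\noindent
This is verified in Section \ref{secex}.

Our method gives nothing for a square of side less than $\sqrt p$ in general position. At the origin it saves only a power of $\log p$ when the side is very close to $\sqrt p$. We expect that neither restriction is real.

\begin{conjecture}
For each $\ve>0$ there is a $\delta>0$ such that, if $d\le p^{1-\ve}$ and $p\ge n^{1+\ve}$, then $|f(I_i)\cap I_j|\ll_\ve p/n^{1+\delta}$ for all $i,j$.
\end{conjecture}

\section{Intersections for squares in general position}\label{secbox}

Write $\mathbb Z_p$ for the integers mod $p$ and $e_p(x)=e^{2\pi ix/p}$. The only deep input is the bound
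\begin{equation}\label{binomial}
|S(a,b)|\le\Delta:=1+d+2.292\,p^{89/92},\qquad S(a,b):=\sum_{x=0}^{p-1}e_p(ax^k+bx),
\end{equation}
valid for $(a,b)\not\equiv(0,0)$ mod $p$. For $p\nmid ab$ this is \cite[Theorem 1.3]{CP}, in the form quoted in \cite[Section 3]{PartI}. If $p$ divides exactly one of $a,b$, the sum is zero.

Let $\|\cdot\|$ be the maximum norm. For a lattice $\Lambda$ in $\mathbb R^m$, $m=2$ or $3$, with successive minima $\lambda_1\le\cdots\le\lambda_m$, Minkowski's theorems give
\begin{equation}\label{mink}
\lambda_1^m\le\det\Lambda\ll\lambda_1\cdots\lambda_m.
\end{equation}
By \cite[Proposition 2.1]{BHW}, applied to the differences from one point, any cube $Q$ of side at most $N$ satisfies
\begin{equation}\label{count}
|\Lambda\cap Q|\ll\prod_{l=1}^m\left(1+\frac N{\lambda_l}\right).
\end{equation}

\begin{lemma}\label{lattice}
Let $\mathbf w\in(\mathbb Z_p^*)^3$, and let $\Lambda$ be the lattice of integer vectors congruent mod $p$ to a multiple of $\mathbf w$. Let $\lambda$ be its first minimum, and let $T$ be the least norm of a nonzero $\mathbf c\in\mathbb Z^3$ with $\mathbf c\cdot\mathbf w\equiv0$ mod $p$. Then $\lambda<p$, $T<p$, and for any cube $Q$ of side at most $N$,
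\[
|\Lambda\cap Q|\ll1+\frac N\lambda+\frac{N^2}{pT}+\frac{N^3}{p^2}.
\]
\end{lemma}

\begin{proof}
The lattice $\Lambda$ has determinant $p^2$ and the lattice of $\mathbf c$ has determinant $p$. Hence $\lambda\le p^{2/3}$ and $T\le p^{1/3}$.

Take independent $\mathbf b_1,\mathbf b_2\in\Lambda$ of norms $\lambda_1,\lambda_2$. They are proportional mod $p$, so
\[
\mathbf c=p^{-1}(\mathbf b_1\times\mathbf b_2)
\]
is a nonzero integer vector. Since $\lambda_1<p$, the vector $\mathbf b_1$ is a nonzero multiple of $\mathbf w$ mod $p$, and $\mathbf c\cdot\mathbf b_1=0$ gives $\mathbf c\cdot\mathbf w\equiv0$ mod $p$. Thus $pT\le2\lambda_1\lambda_2$. The bound now follows on expanding \eqref{count} and using \eqref{mink}.
\end{proof}

\begin{lemma}\label{three}
Suppose that $0<v<w<p$ and that $c_0,c_1,c_2$ are not all divisible by $p$. Then
\[
c_0t^k+c_1(t+v)^k+c_2(t+w)^k\equiv0\text{ mod }p
\]
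has at most $3\Delta$ solutions $t\in\mathbb Z_p\setminus\{0,-v,-w\}$.
\end{lemma}

\begin{proof}
If two of the $c_l$ vanish mod $p$ there are no solutions. If just one does, the congruence fixes the ratio of two of $t,t+v,t+w$, because $x\mapsto x^k$ is injective. There is then at most one solution.

Otherwise put $(g_0,g_1,g_2)=(w-v,-w,v)$. As $t$ runs through the solutions and $h$ through $\mathbb Z_p^*$, the triples $(x_0,x_1,x_2)=h(t,t+v,t+w)$ are distinct solutions of
\[
\sum_{l=0}^2 c_lx_l^k\equiv\sum_{l=0}^2 g_lx_l\equiv0\text{ mod }p.
\]
Since $\sum_{a,b}|S(a,b)|^2=p^3$, the number of solutions of this system is
\[
\frac1{p^2}\sum_{a,b\in\mathbb Z_p}\prod_{l=0}^2S(ac_l,bg_l)\le p+\Delta p.
\]
Here we have separated $a=b=0$, applied \eqref{binomial} to one factor, and applied Cauchy-Schwarz to the other two. Dividing by $p-1$ gives the claim.
\end{proof}

\begin{theorem}\label{box}
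Let $J$ and $J'$ each consist of $N$ consecutive integers, $1\le N\le p$. Let $\mathscr S$ be the set of $x\in J$, $p\nmid x$, for which $Ax^k$ is congruent mod $p$ to an element of $J'$. Then, with an absolute implied constant,
\[
|\mathscr S|\ll N\left(\Big(\frac{\sqrt p}N\Big)^{1/4}+\Big(\frac Np\Big)^{1/4}+\Big(\frac\Delta p\Big)^{1/12}\right).
\]
\end{theorem}

\begin{proof}
Write $|\mathscr S|=\sigma N$. We may assume that $N\ge\sqrt p$ and $\sigma\ge6/N$, since otherwise the bound is trivial. We count certain triples in $\mathscr S$ in two ways.

\vspace{1ex}
\noindent
{\bf Lower Bound.} Put $V=\lceil5/\sigma\rceil$, so that $V\le 6/\sigma\le N$. For integers $x$ and $1\le h\le N/V$ let
\[
r(x,h)=|\{1\le u\le V\;:\;x+uh\in\mathscr S\}|.
\]
For fixed $h$ we have $\sum_xr(x,h)=V\sigma N\ge5N$, and at most $2N$ of the terms are nonzero. Since $\binom r3\ge r-2$,
\[
\sum_x\binom{r(x,h)}3\ge N.
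\]
There are at least $N/(2V)$ values of $h$, and fewer than $V^3$ triples $1\le u_1<u_2<u_3\le V$. Take the triple that occurs most often and set $v=u_2-u_1$, $w=u_3-u_1$. Then $0<v<w<p$, and the set
\[
\mathscr U=\{(x,h)\;:\;1\le h\le N/V,\quad x,\ x+vh,\ x+wh\in\mathscr S\}
\]
satisfies
\begin{equation}\label{lower}
|\mathscr U|\ge\frac{N^2}{2V^4}\gg\sigma^4N^2.
\end{equation}

\vspace{1ex}
\noindent
{\bf Upper Bound.} Sort the pairs in $\mathscr U$ by the value of $t\equiv xh^{-1}$ mod $p$, which lies in $\mathbb Z_p\setminus\{0,-v,-w\}$. Put
\[
\mathbf w_t=\left(t^k,(t+v)^k,(t+w)^k\right),
\]
and let $\Lambda_t$, $\lambda(t)$, $T(t)$ be as in Lemma \ref{lattice}. For a pair belonging to $t$,
\[
\left(Ax^k,A(x+vh)^k,A(x+wh)^k\right)\equiv Ah^k\mathbf w_t\text{ mod }p.
\]
This gives a point of $\Lambda_t$ in $J'\times J'\times J'$. Given $t$, the point determines $h^k$ mod $p$, hence $h$, and hence $x$. By Lemma \ref{lattice},
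\begin{equation}\label{upper}
|\mathscr U|\ll p+N\sum_t\frac1{\lambda(t)}+\frac{N^2}p\sum_t\frac1{T(t)}+\frac{N^3}p.
\end{equation}

A shortest nonzero vector $(b_0,b_1,b_2)$ of $\Lambda_t$ has no coordinate divisible by $p$, and $(1+vt^{-1})^k\equiv b_1b_0^{-1}$ mod $p$. So $b_0,b_1$ determine $t$, and for any $U\ge1$ at most $4U^2$ values of $t$ have $\lambda(t)\le U$. The $l$th smallest $\lambda(t)$ is therefore $\gg l^{1/2}$, and
\[
\sum_t\frac1{\lambda(t)}\ll\sum_{l\le p}l^{-1/2}\ll\sqrt p.
\]

A vector $\mathbf c$ attaining $T(t)$ is nonzero mod $p$. By Lemma \ref{three}, at most $3\Delta(2U+1)^3$ values of $t$ have $T(t)\le U$. The $l$th smallest $T(t)$ is therefore $\gg(l/\Delta)^{1/3}$, and
\[
\sum_t\frac1{T(t)}\ll\Delta^{1/3}p^{2/3}.
\]
Comparing \eqref{lower} with \eqref{upper}, and using $p\le N\sqrt p$, we obtain
\[
\sigma^4\ll\frac{\sqrt p}N+\Big(\frac\Delta p\Big)^{1/3}+\frac Np.\qedhere
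\]
\end{proof}

\section{Intersections for squares at the origin}\label{secorigin}

In this section, and in the proofs of Theorems \ref{origin} and \ref{moment}, we assume \eqref{hyp} and let the implied constants depend on $\ve$ and $\theta$. We may take $p$ large and $\ve\le3/92$, so that $\Delta\ll p^{1-\ve}$. With $\sigma(N):=M(N)/N$, Theorem \ref{box} gives
\begin{equation}\label{sigma}
\sigma(N)\ll(\sqrt p/N)^{1/4}+(N/p)^{1/4}+p^{-\ve/12}.
\end{equation}

To reach smaller squares we use
\begin{equation}\label{mult}
f(x_1)\cdots f(x_m)\equiv A^m(x_1\cdots x_m)^k\text{ mod }p.
\end{equation}
It shows that, when $N^m<p$, the products $x_1\cdots x_m$ with all $x_l\le N$ and $f(x_l)\le N$ take at most $M(N^m)$ values. As usual $\tau(x)$ is the number of divisors of $x$, and $\Omega(x)$ the number of its prime factors counted with multiplicity.

\begin{lemma}\label{small}
Let $\eta=\ve/48$ and $\delta=\eta^2\theta/4$. For $X\le N\le p^{2/5}$ we have $M(N)\ll N^{1-\delta}$.
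\end{lemma}

\begin{proof}
Let $m$ be the least integer with $N^m\ge p^{11/20}$. Then $N^m\le p^{19/20}$ and $m\le\log p$, and \eqref{sigma} gives $M(N^m)\ll N^mp^{-4\eta}$.

Put $z=(\log p)^{1/\eta}$. Write each $x$ as $sx'$, where the prime factors of $s$ are at most $z$ and those of $x'$ exceed $z$. Let $\mathscr S_s$ be the set of $x\le N$ with $f(x)\le N$ and a given value of $s$. A product of $m$ elements of $\mathscr S_s$ has the form $s^my$, where $y<p$ has all its prime factors above $z$. The number of $m$-tuples with this product is at most
\[
m^{\Omega(y)}\le(\log p)^{\log p/\log z}=p^\eta.
\]
Hence
\[
|\mathscr S_s|^m\le p^\eta M(N^m)\ll N^mp^{-3\eta}\le N^{m(1-3\eta)}.
\]
So $|\mathscr S_s|\ll N^{1-3\eta}$, and the $s\le N^\eta$ contribute $O(N^{1-2\eta})$ in all.

For the other $s$ put $\gamma=\eta\theta/2$, so that $z^\gamma\le\sqrt{\log N}$. By Rankin's method they contribute at most
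\[
\sum_{s>N^\eta}\frac Ns\le N^{1-\eta\gamma}\prod_{\substack{q\le z\\ q\text{ prime}}}\left(1-q^{\gamma-1}\right)^{-1}\le N^{1-\eta\gamma}\exp(O(z^\gamma))\ll N^{1-\eta\gamma/2}.
\]
Since $\eta\gamma/2=\delta$, the lemma follows.
\end{proof}

\begin{lemma}\label{square}
For $1\le N<\sqrt p$ we have $\sigma(N)^4\ll\sigma(N^2)\log^3p$.
\end{lemma}

\begin{proof}
Take $m=2$ in \eqref{mult}. A product $x$ comes from at most $\tau(x)$ pairs, so by Cauchy-Schwarz
\[
M(N)^4\le M(N^2)\sum_{x\le N^2}\tau(x)^2\ll M(N^2)N^2\log^3p.\qedhere
\]
\end{proof}

Neither \eqref{sigma} nor Lemma \ref{square} helps when $N$ is close to $\sqrt p$. There we factor $x$ and descend to a smaller square. With $\delta$ as in Lemma \ref{small}, let $\mathscr R$ be the set of positive integers with no prime factor in $[X^{24/\delta},p^{1/10}]$. Brun's sieve \cite[Theorem 2.2]{HR} and Mertens' theorem give
\begin{equation}\label{sieve}
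|\mathscr R\cap[1,U]|\ll U\,\frac{\log X}{\log p}\qquad\text{for }U\ge p^{1/10}.
\end{equation}

\begin{lemma}\label{middle}
Let $N=X\sqrt p$. The number of $x\le N$ with $f(x)\le N$ and $x\notin\mathscr R$ is $O(\sqrt p/X^4)$.
\end{lemma}

\begin{proof}
The number of $y\le N$ with $\tau(y)>X^6$ is $O(NX^{-6}\log p)$, which is acceptable. So we need only consider
\[
\mathscr S=\{x\le N\;:\;f(x)\le N,\ \tau(f(x))\le X^6\}.
\]
For $X^{24/\delta}\le P\le p^{1/10}$, let $E$ be the number of pairs of integers $(q,z)$ with $P\le q<2P$ and $qz\in\mathscr S$. Since $O(\log p)$ values of $P$ account for all of $\mathscr S\setminus\mathscr R$, it is enough to show that $E\ll NX^{-6}$.

Put $Z=N/P$. For $1\le z,z'\le Z$, let $\nu(z,z')$ be the number of $q\in[P,2P)$ for which both $qz$ and $qz'$ lie in $\mathscr S$. By Cauchy-Schwarz,
\begin{equation}\label{cs}
E^2\ll P\sum_{z,z'}\nu(z,z').
\end{equation}
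For fixed $z,z'$, the $\nu(z,z')$ points $(f(qz),f(qz'))$ are distinct and lie in $[1,N]^2$. They belong to the lattice
\[
\{(y,y')\in\mathbb Z^2\;:\;z^ky'\equiv (z')^ky\text{ mod }p\},
\]
which has determinant $p$. We divide the pairs with $\nu(z,z')>0$ into three cases.

\vspace{1ex}
\noindent
{\bf Independent Points.} If two of the points are linearly independent, the lattice has $\lambda_2\le N$. Then \eqref{mink} and \eqref{count} give $\nu(z,z')\ll N^2/p=X^2$. These pairs contribute $O(Z^2X^2)$ to the sum in \eqref{cs}.

For each of the other pairs there are coprime positive integers $b,b'$, depending only on $z,z'$, and positive integers $g_q$, such that
\[
(f(qz),f(qz'))=g_q\,(b,b').
\]

\noindent
{\bf Large $b$ or $b'$.} Suppose that $\max\{b,b'\}\ge ZX^{-12}$. Then
\[
q,\ g_q\le PX^{12},\qquad g_q\equiv(Az^kb^{-1})\,q^k\text{ mod }p.
\]
Since $X\le PX^{12}\le p^{2/5}$, Lemma \ref{small} gives $\nu(z,z')\le M(PX^{12})\ll X^{12}P^{1-\delta}$. These pairs contribute $O(Z^2X^{12}P^{1-\delta})$.

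\vspace{1ex}
\noindent
{\bf Small $b$ and $b'$.} Suppose that $\max\{b,b'\}<ZX^{-12}$. We count the triples $(q,z,z')$ directly. There are $E$ choices for $(q,z)$, at most $X^6$ for the divisor $b$ of $f(qz)$, and at most $ZX^{-12}$ for $b'$. These determine $f(qz')=f(qz)b'/b$, and hence $z'$. The contribution is at most $EZX^{-6}$.

\vspace{1ex}
Inserting the three bounds in \eqref{cs}, and using $P^\delta\ge X^{24}$, we get
\[
E^2\ll N^2X^{12}P^{-\delta}+ENX^{-6}\le N^2X^{-12}+ENX^{-6}.
\]
Hence $E\ll NX^{-6}$.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{half}, \ref{origin}}\label{secproofs}

Multiplication by $n^{-1}$ mod $p$ takes $I_i$ and $I_j$ into sets $J$ and $J'$ of $N=\lceil p/n\rceil$ consecutive residues. It replaces $f$ by
\[
x\mapsto n^{-1}f(nx)\equiv An^{k-1}x^k\text{ mod }p,
\]
which has the same $k$, $d$ and $\mathscr C$. We make this change in the next two proofs.

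\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{box}, noting that $p/n\le N\le2p/n$ and $\Delta/p\ll d/p+p^{-3/92}$. If $d\le p^{1-\ve}$ and $p\ge n^{2+\ve}$, the four terms in the bracket are at most $n^{-\ve/8}$, $n^{-1/4}$, $n^{-\ve/6}$ and $n^{-1/184}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{half}]
If the bound fails for some $\ve$, there is a sequence of counterexamples with $n\to\infty$ and $p/n^2\to\infty$. By Theorem \ref{main}, $m=|\mathscr C|$ is bounded along it. Passing to a subsequence, we may assume that $m$ is constant, and that each of the $m$ elements $C$ either has $H(C)\to\infty$ or is congruent to a fixed reduced fraction $r/s$.

The $x$ with $f(x)\equiv Cx$ mod $p$ form a coset $G_C$ of the $m$th powers, and these cosets partition $\mathbb Z_p^*$. The lattice $y\equiv Cx$ mod $p$ has determinant $p$ and first minimum $H(C)$. By \eqref{mink} and \eqref{count} it has
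\[
O\left(1+N/H(C)+N^2/p\right)
\]
points in $J\times J'$. So the $C$ with $H(C)\to\infty$ contribute $o(N)$.

If $r/s$ and $r'/s'$ both represent elements of $\mathscr C$, then $(rs')^m\equiv(r's)^m$ mod $p$. For large $p$ this is an equality, so $r'/s'=\pm r/s$. Both signs can occur only when $m$ is even. Thus at most $\gcd(2,m)$ elements remain, and each has $H(C)=\max\{|r|,|s|\}=H$.

For such a $C$, the quantity $sy-rx$ is a multiple of $p$ at each lattice point, and it varies by at most $2HN<p$ on $J\times J'$. The lattice points in $J\times J'$ therefore form a progression with difference $(s,r)$ and at most $N/H+1$ terms. By Burgess \cite{Burgess}, the sum of a nonprincipal character mod $p$ over any $U$ consecutive integers is $O(U^{1/2}p^{3/16}\log p)$, and the same bound follows for progressions with difference $s$. As $N\ge\sqrt p$, this is $o(N)$ for $U\le N+1$. Detecting $G_C$ by the characters of order dividing $m$, we find that at most $N/(Hm)+o(N)$ of the points have $x\in G_C$. Summing over $C$ gives a contradiction.

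Finally, $\gcd(2,m)/(Hm)>1/2$ only when $H=1$ and $m\le2$, that is, when $A\equiv\pm1$ mod $p$ and $k=1$ or $(p+1)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{origin}]
(a) Take $\delta$ as in Lemma \ref{small}, so that $\delta<\ve/16$. Both ranges are empty unless $W\le p^{1/4}$, in which case $p^{-\ve/12}\le W^{-\ve/3}$. For $W\sqrt p\le N\le p/W$ the claim follows from \eqref{sigma}, and for $W\le N\le p^{2/5}$ from Lemma \ref{small}. For $p^{2/5}<N\le\sqrt p/W$, Lemma \ref{square} and \eqref{sigma} give
\[
\sigma(N)^4\ll\left(p^{-3/40}+W^{-1/2}+p^{-\ve/12}\right)\log^3p\ll W^{-\ve/4},
\]
since $W\ge X$.

(b) By (a) with $W=X$ we may assume that $\sqrt p/X\le N\le X\sqrt p$. Lemma \ref{middle} and \eqref{sieve} then give
\[
M(N)\ll N\frac{\log X}{\log p}+\frac{\sqrt p}{X^4}\ll N(\log p)^{\theta-1}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{moment}}\label{secmoment}

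Let $F(t)=\zeta(\frac12,t)$, $0<t\le1$, where $\zeta(s,t)$ is the Hurwitz zeta function. The identities $\zeta(s,t)=t^{-s}+\zeta(s,1+t)$ and $\frac{\partial}{\partial t}\zeta(s,t)=-s\zeta(s+1,t)$ show that the real function $F$ is decreasing, that $F(t)=t^{-1/2}+O(1)$, and that
\[
\int_0^1F(t)\,dt=2\zeta(-\tfrac12,1)-2\lim_{t\to0^+}\zeta(-\tfrac12,t)=0.
\]
For every character mod $p$, the principal one included,
\[
L(\tfrac12,\chi)=p^{-1/2}\sum_{x\in I}\chi(x)F(x/p).
\]
By orthogonality, the mean in Theorem \ref{moment} is exactly
\begin{equation}\label{exact}
\frac1p\sum_{x\in I}F\Big(\frac xp\Big)F\Big(\frac yp\Big),\qquad y=f(x).
\end{equation}
Each pair $(x,y)$ contributes $O((xy)^{-1/2})$. An integer is the smaller coordinate of at most two pairs. Hence any $R$ pairs with $\max\{x,y\}>U$ contribute
\begin{equation}\label{few}
\ll U^{-1/2}\sum_{l\le R}l^{-1/2}\ll(R/U)^{1/2}.
\end{equation}

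Put $\kappa=\ve/3$, $Y=p^{1-\kappa}$ and $Y_1=p^{1-2\kappa}$. We first remove the pairs with both coordinates above $Y_1$, and then divide the rest according to $\max\{x,y\}$.

\vspace{1ex}
\noindent
{\bf Both Coordinates Large.} Let $G$ be the function of period $p$ with $G(x)=0$ for $0\le x\le Y_1$ and $G(x)=F(x/p)$ for $Y_1<x<p$. Its variation over a period is $O(p^\kappa)$. Writing $G(x)=\sum_{|u|<p/2}a(u)e_p(ux)$, partial summation gives $a(u)\ll p^\kappa/|u|$ for $u\ne0$, while
\[
a(0)=\int_{Y_1/p}^1F(t)\,dt+O(p^{\kappa-1})\ll p^{-\kappa}.
\]
By \eqref{binomial}, the pairs with $x,y>Y_1$ contribute
\[
\frac1p\sum_{u,v}a(u)a(v)S(vA,u)=a(0)^2+O\left(\Delta p^{2\kappa-1}\log^2p\right)\ll p^{-\kappa}\log^2p.
\]

\vspace{1ex}
\noindent
{\bf One Coordinate Large.} At most $2Y_1$ pairs remain. By \eqref{few}, those with $\max\{x,y\}>Y$ contribute $O(p^{-\kappa/2})$.

\vspace{1ex}
\noindent
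{\bf Away from $\sqrt p$.} The set $(X,\sqrt p/X]\cup(X\sqrt p,Y]$ is covered by $O(\log p)$ intervals $(N/2,N]$ with $N$ in the set. By \eqref{few}, the pairs with $\max\{x,y\}$ in one such interval contribute $O(\sigma(N)^{1/2})$. By Theorem \ref{origin}(a) with $W=X$, the total is $O(X^{-\delta/2}\log p)$.

\vspace{1ex}
\noindent
{\bf Near $\sqrt p$.} Suppose that $\sqrt p/X<\max\{x,y\}\le X\sqrt p$. The inverse of $f$ has the form $A'y^{k'}$ with $kk'\equiv1$ mod $(p-1)$, and $\gcd(k'-1,p-1)=d$. So Lemma \ref{middle} applies to both $f$ and $f^{-1}$. It shows that all but $O(\sqrt p/X^4)$ of these pairs have
\[
x,y\in\mathscr R,\qquad \sqrt p/X^4<x,y\le X\sqrt p.
\]
By \eqref{few} the exceptions contribute $O(X^{-3/2})$. For the others we use $2(xy)^{-1/2}\le x^{-1}+y^{-1}$, and apply \eqref{sieve} on $O(\log X)$ dyadic intervals. They contribute
\[
\ll\sum_{\substack{x\in\mathscr R\\ \sqrt p/X^4<x\le X\sqrt p}}\frac1x\ll\frac{\log^2X}{\log p}=(\log p)^{2\theta-1}.
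\]

\vspace{1ex}
\noindent
{\bf Main Term.} The pairs with $x,y\le X$ contribute
\[
\sum_{\substack{1\le x\le X\\ y=f(x)\le X}}\left(x^{-1/2}+O(p^{-1/2})\right)\left(y^{-1/2}+O(p^{-1/2})\right)
=\sum_{\substack{1\le x\le X\\ f(x)\le X}}\frac1{\sqrt{xf(x)}}+O\Big(\frac X{\sqrt p}\Big).
\]
This accounts for every term of \eqref{exact}, and all the errors are $O((\log p)^{2\theta-1})$. \qed

\section{Proof of Example \ref{ex}}\label{secex}

Since $s$ is prime to $p-1$, we have $d=\gcd(r-s,p-1)\le|r|+s$, and $y\equiv x^k$ mod $p$ is equivalent to $y^s\equiv x^r$ mod $p$. Suppose that $x,y\le X$, and note that $X^{|r|+s}\le p$.

If $r<0$, then $x^{|r|}y^s\le p$ and $x^{|r|}y^s\equiv1$ mod $p$, so $x=y=1$.

If $r>0$, then $x^r,y^s<p$, so $x^r=y^s$ and $(x,y)=(z^s,z^r)$ for an integer $z$. With $m=\max\{r,s\}$, the main term is the sum of $z^{-(r+s)/2}$ over $z\le X^{1/m}$. Since $r$ and $s$ are odd and distinct, $m\ge3$ and $(r+s)/2-1\ge m/3$. The tail of the series is therefore $O(X^{-1/3})$. \qed

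\begin{thebibliography}{99}

\bibitem{PartI} B. Alsulmi, T. Cochrane, M. J. Mossinghoff, V. Pigno, C. Pinner, C. J. Richardson and I. Thompson, \emph{A generalization of the Goresky-Klapper conjecture, Part I}, arXiv:1805.01998.

\bibitem{BV} F. Berta and S. zur Verth, \emph{Non-vanishing of central values of $L$-functions with angular restrictions}, arXiv:2601.21642.

\bibitem{BHW} U. Betke, M. Henk and J. M. Wills, \emph{Successive-minima-type inequalities}, Discrete Comput. Geom. 9 (1993), 165--175.

\bibitem{Bourgain} J. Bourgain, \emph{Mordell's exponential sum estimate revisited}, J. Amer. Math. Soc. 18 (2005), 477--499.

\bibitem{BCPP1} J. Bourgain, T. Cochrane, J. Paulhus and C. Pinner, \emph{Decimations of $\ell$-sequences and permutations of even residues mod $p$}, SIAM J. Discrete Math. 23 (2009), 842--857.

\bibitem{BCPP2} J. Bourgain, T. Cochrane, J. Paulhus and C. Pinner, \emph{On the parity of $k$-th powers modulo $p$. A generalization of a problem of Lehmer}, Acta Arith. 147 (2011), 173--203.

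\bibitem{BKS} J. Bourgain, S. V. Konyagin and I. E. Shparlinski, \emph{Product sets of rationals, multiplicative translates of subgroups in residue rings, and fixed points of the discrete logarithm}, Int. Math. Res. Not. (2008), rnn090.

\bibitem{Burgess} D. A. Burgess, \emph{On character sums and primitive roots}, Proc. London Math. Soc. (3) 12 (1962), 179--192.

\bibitem{CCGHSZ} M.-C. Chang, J. Cilleruelo, M. Z. Garaev, J. Hern\'andez, I. E. Shparlinski and A. Zumalac\'arregui, \emph{Points on curves in small boxes and applications}, Michigan Math. J. 63 (2014), 503--534.

\bibitem{CG} J. Cilleruelo and M. Z. Garaev, \emph{Concentration of points on two and three dimensional modular hyperbolas and applications}, Geom. Funct. Anal. 21 (2011), 892--904.

\bibitem{CK} T. Cochrane and S. Konyagin, \emph{Proof of the Goresky Klapper conjecture on decimations of $L$-sequences}, SIAM J. Discrete Math. 25 (2011), 1812--1831.

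\bibitem{PartII} T. Cochrane, M. J. Mossinghoff, C. Pinner and C. J. Richardson, \emph{A generalization of the Goresky-Klapper conjecture, Part II}, arXiv:1805.02615.

\bibitem{CP} T. Cochrane and C. Pinner, \emph{Explicit bounds on monomial and binomial exponential sums}, Q. J. Math. 62 (2011), 323--349.

\bibitem{FKM} \'E. Fouvry, E. Kowalski and Ph. Michel, \emph{Toroidal families and averages of $L$-functions, I}, arXiv:2303.11664.

\bibitem{FKMS} \'E. Fouvry, E. Kowalski, Ph. Michel and W. Sawin, \emph{Toroidal families and averages of $L$-functions, II: cubic moments}, arXiv:2603.10746.

\bibitem{GK} M. Goresky and A. Klapper, \emph{Arithmetic crosscorrelations of feedback with carry shift register sequences}, IEEE Trans. Inform. Theory 43 (1997), 1342--1345.

\bibitem{HR} H. Halberstam and H.-E. Richert, \emph{Sieve Methods}, Academic Press, London, 1974.

\bibitem{Katai} I. K\'atai, \emph{A remark on a theorem of H. Daboussi}, Acta Math. Hungar. 47 (1986), 223--225.

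\bibitem{KM} B. Kerr and A. Mohammadi, \emph{Points on polynomial curves in small boxes modulo an integer}, arXiv:1803.10373.

\bibitem{SV} I. E. Shparlinski and J. F. Voloch, \emph{Binomial exponential sums}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 21 (2020), 931--941.

\bibitem{Varnavides} P. Varnavides, \emph{On certain sets of positive density}, J. London Math. Soc. 34 (1959), 358--360.

\end{thebibliography}

\end{document}
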